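\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\cal F}}
\newcommand{\D}{{\cal D}}

\begin{document}

\title{Existence and Positions of the Diffraction Minima in Deeply Virtual Compton Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
We derive a criterion for the Fourier transform of the Deeply Virtual Compton Scattering (DVCS) amplitude in the skewness to have infinitely many diffraction minima, and we obtain their asymptotic positions and contrast. For an electron at one loop, the helicity-flip minima are displaced from the single-slit positions by odd multiples of one eighth of a fringe. They occur even in the imaginary part, where no pattern had been seen. For a hadron with Regge behavior, the displacement determines the Regge exponent, and the helicity-flip pattern disappears when this exponent exceeds $1/2$. In the small-$t$ limit of the non-flip amplitude we locate every minimum, including the first, and prove that the minima are not integer multiples of the lowest one.
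\end{abstract}

\maketitle

\section{Introduction}

Deeply Virtual Compton Scattering (DVCS) transfers longitudinal as well as transverse momentum to a target that stays intact. Its amplitude can therefore be studied as a function of a longitudinal distance. Brodsky, Chakrabarti, Harindranath, Mukherjee and Vary \cite{source,letter,article} Fourier transformed it in the skewness $\zeta$ at fixed momentum transfer $t$. Their numerical spectra, for a dressed electron and for model hadrons, resemble single-slit diffraction, with minima at integer multiples of the first. The imaginary part of the electron helicity-flip amplitude appeared to be an exception with no pattern. Appendix C of \cite{article} derives the positions of the minima for an amplitude that is almost constant in $\zeta$.

Similar patterns have since been computed for generalized parton distributions (GPDs) \cite{odd,manohar,blfq} and Wigner distributions \cite{wigner}. Ref.~\cite{manohar} showed by example that a finite range of $\zeta$ does not guarantee a pattern, and described the positions of the minima as model independent. To our knowledge, these works give neither a criterion for the pattern nor a law for the minima of a general amplitude. We give both here. The integer-multiple rule turns out to be a special case, and the positions do depend on the dynamics.

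We use the endpoint method for Fourier integrals \cite{erdelyi}, which is familiar from the Regge tails of Ioffe-time distributions \cite{braun,miller,hybrid}, and the dispersion relation for DVCS \cite{anikin,diehl}. Our bounds on the individual minima are in the spirit of P\'olya's results on the zeros of sine and cosine transforms \cite{polya}, but concern the modulus of the complex transform.

For a target of mass $M$ and $t<0$, the transverse momentum transfer obeys
\begin{equation}
\Delta_\perp^2=-t(1-\zeta)-M^2\zeta^2=M^2(Z-\zeta)\Big(\zeta+\frac{Z}{1-Z}\Big),
\label{kin}
\end{equation}
where $Z\in(0,1)$ solves $M^2Z^2=-t(1-Z)$ and is the largest allowed skewness. With $\sigma$ the boost-invariant distance conjugate to $\zeta$, we define
\begin{equation}
A(\sigma)=\frac1{2\pi}\int_0^Z d\zeta\,e^{i\sigma\zeta}f(\zeta).
\label{FT}
\end{equation}
Here $f$ is a target-helicity amplitude $\M_{++}$ or $\M_{+-}$, or its real or imaginary part, and $|A|$ is the Fourier spectrum. As in \cite{article}, we work at leading twist, keep the GPDs $H$ and $E$, and take $\Delta_\perp$ along the first axis. We impose no cutoff on $\zeta$.

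\section{Fourier spectrum at large $\sigma$}

Let $f$ be smooth for $0<\zeta<Z$ and put $D=\zeta\,\partial_\zeta$. We say that $f$ has exponent $a$ and coefficient $c_0\neq0$ at $\zeta=0$ if
\begin{equation}
\frac{D^jf(\zeta)}{\zeta^a\,\ell(\zeta)}\to a^jc_0\qquad(\zeta\to0;\ j=0,1,2,\dots;\ a^0\equiv1).
\label{edge}
\end{equation}
The function $\ell$ is positive, continuous and slowly varying, meaning that $\ell(y\zeta)/\ell(\zeta)\to1$ for each $y>0$. This allows powers of $\ln(1/\zeta)$ and factors $\exp\big(c\sqrt{\ln(1/\zeta)}\big)$. At the other end we require $f/(Z-\zeta)^b$ to be smooth up to $\zeta=Z$, with value $c_1\neq0$ there. We take $a,b>-1$ and define
\begin{equation}
\delta_\pm=\frac{a+b}4\pm\frac1{2\pi}\arg\frac{c_0}{c_1}\pmod 1,\qquad
R=\frac{|c_1|\,\Gamma(1+b)}{|c_0|\,\Gamma(1+a)}\,\frac{|\sigma|^{a-b}}{\ell(1/|\sigma|)} .
\label{delta}
\end{equation}

\medskip\noindent{\bf Edge rule.} {\em If $|a-b|>1$, the spectrum is strictly decreasing in $|\sigma|$ at large $|\sigma|$. If $|a-b|<1$, it has at large $|\sigma|$ exactly one minimum per period $2\pi/Z$, at
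\begin{equation}
|\sigma_n|\,Z=2\pi(n+\delta_\pm)+o(1)\qquad(\sigma\to\pm\infty,\ n\ \mbox{integer}).
\label{law}
\end{equation}
The contrast $(|A|_{\max}-|A|_{\min})/(|A|_{\max}+|A|_{\min})$ of adjacent extrema is then asymptotic to $\min(R,1/R)$.}

\medskip
To prove this, take $\sigma>0$; negative $\sigma$ follows by conjugating $f$. Let $\chi$ be smooth, equal to 1 near $\zeta=0$ and to 0 near $\zeta=Z$. Then $2\pi A=W_0+e^{i\sigma Z}W_1$, where
\[
W_0=\int_0^Z d\zeta\,\chi f\,e^{i\sigma\zeta},\qquad
W_1=\int_0^Z d\zeta\,(1-\chi)f\,e^{-i\sigma(Z-\zeta)} .
\]
Put $f_\sigma(y)=\sigma^a(\chi f)(y/\sigma)/\ell(1/\sigma)$. By (\ref{edge}), $f_\sigma$ tends to $c_0y^a$ with all its derivatives. For any $\gamma>0$, Potter's bound \cite{bgt} states that $\ell(y\zeta)/\ell(\zeta)\le C\max(y^\gamma,y^{-\gamma})$. It gives
\[
|f_\sigma^{(j)}(y)|\le C_j\,y^{a-j}\max(y^\gamma,y^{-\gamma}).
\]
Choose $\gamma<1+a$. Split $\int_0^\infty f_\sigma e^{iy}dy$ with a fixed smooth cutoff near $y=1$, and integrate the outer part by parts $j>1+a+\gamma$ times. Dominated convergence now applies to both parts. The limit is $c_0$ times the Abel-summed integral of $y^ae^{iy}$. The upper end is treated in the same way, so
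\[
W_0\sim c_0\,\Gamma(1+a)\,e^{i\pi(1+a)/2}\,\frac{\ell(1/\sigma)}{\sigma^{1+a}},\qquad
W_1\sim c_1\,\Gamma(1+b)\,\frac{e^{-i\pi(1+b)/2}}{\sigma^{1+b}} .
\]
Differentiating in $\sigma$ raises the exponent of the integrand by one. Hence
\[
\sigma W_0'/W_0\to-(1+a),\qquad \sigma W_1'/W_1\to-(1+b),\qquad W_i''/W_i=O(\sigma^{-2}).
\]

Let $P=|W_0W_1|$ and $\Phi=\sigma Z+\arg(W_1/W_0)+\pi$. Then $\Phi=\sigma Z-2\pi\delta_++o(1)$ and $|2\pi A|^2=|W_0|^2+|W_1|^2-2P\cos\Phi$. Therefore
\begin{equation}
\frac1{2P}\frac{d|2\pi A|^2}{d\sigma}=\Phi'\sin\Phi-\frac{P'}P\cos\Phi-K,
\label{master}
\end{equation}
where
\[
K=-\frac{(|W_0|^2+|W_1|^2)'}{2P}\sim\frac1\sigma\Big[\frac{1+a}R+(1+b)R\Big].
\]
The estimates above show that $\Phi'-Z$ and $P'/P$ are $O(1/\sigma)$, that their derivatives are $O(1/\sigma^2)$, and that $K'=O(K/\sigma)$.

If $|a-b|>1$, then $K\to\infty$ and (\ref{master}) is eventually negative. If $|a-b|<1$, then $K\to0$. The difference between (\ref{master}) and $Z\sin\Phi$ then tends to zero together with its derivative. There is thus one minimum near each $\Phi=2\pi n$, one maximum near each $\Phi=2\pi n+\pi$, and no other extremum. Over one period the $|W_i|$ change by a relative amount $O(1/\sigma)$, which is small compared with $\min(R,1/R)$. This gives the contrast and completes the proof.

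Equation (\ref{master}) also covers $|a-b|=1$ when $\ell=1$. In that case $K/Z$ tends to $\kappa=|c_0|/(Z|c_1|)$ for $b=a+1$, and to $\kappa=|c_1|/(Z|c_0|)$ for $a=b+1$. For $\kappa<1$ the minima persist, with $\arcsin\kappa$ added to (\ref{law}). For $\kappa>1$ they do not. We leave $\kappa=1$ undecided.

For real $f$ we write $\delta=\delta_\pm$. The single-slit rule is the case $\delta=0$. The example without a pattern in \cite{manohar}, $f\propto(x-\zeta)^2$, has $a=0$ and $b=2$ when integrated up to $\zeta=x$.

\section{Electron amplitude in $\sigma$ space}

We now take the one-loop model of \cite{bdh,article}. The external fermion has mass $M$, the internal fermion mass $m$ and the photon mass $\lambda$. We assume either $m,\lambda>0$ with $M<m+\lambda$, or the QED values $m=M$, $\lambda=0$. In both cases
\[
\mu^2(x)=m^2(1-x)+\lambda^2x-M^2x(1-x)
\]
is positive for $0\le x<1$. The amplitudes are
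\begin{equation}
\M_{+\pm}=-e^2\int_0^1dx\,F_{+\pm}(x,\zeta,t)\Big[\frac1x+\frac1{x-\zeta+i0}\Big],
\label{amp}
\end{equation}
where $F_{+\pm}$ are overlaps of light-front wavefunctions. We write $x'=(x-\zeta)/(1-\zeta)$ and treat each of the four components at its lowest nonvanishing order in $e^2$.

The real non-flip part starts with the one-particle term $F_{++}=\sqrt{1-\zeta}\,\delta(1-x)$. It gives
\begin{equation}
\re\M_{++}=-e^2\,\frac{2-\zeta}{\sqrt{1-\zeta}},
\label{born}
\end{equation}
so $a=b=\delta=0$. We do not analyze the cutoff-dependent $O(e^4)$ real part plotted in \cite{source}.

The imaginary non-flip part is $\pi e^2F_{++}$ at $x=\zeta$. The two-particle overlap, Eqs.~(3.7), (3.8) and (3.11) of \cite{article}, gives
\[
\im\M_{++}=\frac{e^4}{8\pi^2\sqrt{1-\zeta}}\int d^2k_\perp\,
\frac{k_\perp\cdot(k_\perp-\Delta_\perp)+(1-\zeta)\,m(m-M\zeta)}
{[k_\perp^2+\mu^2(\zeta)]\,[(k_\perp-\Delta_\perp)^2+m^2]} .
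\]
We cut off at $|k_\perp|=\Lambda$ and drop terms that vanish as $\Lambda\to\infty$. The $k_\perp$ integral is then
\[
\pi\int_0^1dv\Big[\ln\frac{\Lambda^2}{\D_0}-1+\frac{(1-\zeta)m(m-M\zeta)-v(1-v)\Delta_\perp^2}{\D_0}\Big],
\]
with $\D_0=(1-v)\mu^2(\zeta)+vm^2+v(1-v)\Delta_\perp^2>0$. This is analytic on $[0,Z]$ and positive for large $\Lambda$. Again $a=b=\delta=0$, which establishes the observed non-flip rule at large $n$.

For the flip amplitude we quote Eqs.~(3.17)--(3.19), (3.26) and (3.27) of \cite{article}. After a linear change of the Feynman parameter, and with $y=v/(1-x')$, they read
\begin{align*}
F_{+-}&=\frac{e^2\Delta_\perp}{8\pi^2\sqrt{1-\zeta}}\int_0^{v_m}dv\,\frac N\D,\\
N&=(1-y)(x-\zeta)(m-Mx)+y\,x\,(m-Mx').
\end{align*}
In the two-particle region $x>\zeta$ one has $v_m=1-x'$ and
\[
\D=(1-y)\mu^2(x)+y\mu^2(x')+y(1-y)(1-x')^2\Delta_\perp^2 .
\]
In the $3\to1$ region $x<\zeta$ one has $v_m=x/\zeta$ and
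\[
\D=\Big(1-\frac{\zeta v}x\Big)\mu^2(x)+\frac{\zeta v}x\,m^2
+v\,\frac{(1-x)\Delta_\perp^2+\zeta(\zeta-x)M^2}{1-\zeta}-v^2\Delta_\perp^2 .
\]
At $x=\zeta$ we have $N=m\zeta v$ and $\D=\D_0$. Hence
\begin{equation}
\im\M_{+-}=\frac{e^4m}{8\pi}\,\frac{\zeta\,\Delta_\perp}{\sqrt{1-\zeta}}\int_0^1\frac{v\,dv}{\D_0}.
\label{imflip}
\end{equation}
The integral is positive and analytic on $[0,Z]$. By (\ref{kin}), $a=1$ and $b=1/2$. {\em This spectrum therefore has infinitely many minima, with $\delta=3/8$, for all the allowed masses and every $t<0$.} Their contrast falls as $|\sigma|^{-1/2}$ on a tail that falls as $|\sigma|^{-3/2}$, which may be why they were not seen in \cite{source,letter}.

For the real part we pass to double-distribution variables, as was done for related overlap models in \cite{hwang}. Put $u=x-\zeta v$ and $w=1-u-v$. The two regions join to form the triangle $u,v,w\ge0$. Using (\ref{kin}), both denominators become $\D=\mu^2(u)-t\,vw$. Since $u=(1-y)x+yx'$ and $1-y=w/(1-x)$, the numerator can be written in two ways:
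\[
N=x(m-Mu)-\zeta w\,\frac{m-Mx}{1-x}=(x-\zeta)(m-Mu)+\zeta v\,\frac{m-Mx'}{1-x'} .
\]
We use the first form with $1/x$ in (\ref{amp}) and the second with $1/(x-\zeta+i0)$. Then $\M_{+-}=-e^4\Delta_\perp G/(8\pi^2\sqrt{1-\zeta})$, where
\begin{equation}
G=\int\frac{du\,dv}\D\Big[2(m-Mu)+\frac{(m-M)\zeta(v-w)}{w+(1-\zeta)v}-\frac{m\zeta w}x+\frac{m\zeta v}{x-\zeta+i0}\Big].
\label{G}
\end{equation}
The first two terms are analytic for $\zeta<1$. Exchange $v$ and $w$ in the third, and put $\xi=\zeta/(2-\zeta)$ and $\eta=u/(u+2w)$. The last two terms become
\[
\xi\int_0^1d\eta\,\rho(\eta)\Big[\frac1{\eta-\xi+i0}-\frac1{\eta+\xi}\Big],\qquad
\rho(\xi)=\frac{2m}{1+\xi}\int_0^1\frac{v\,dv}{\D_0} .
\]
The function $\rho$ is integrable, and analytic on $[0,1)$. The real part of this expression is thus $\xi(g_1+g_2\ln\xi)$, with $g_1$ and $g_2$ analytic on the physical interval.

It follows that $\re\M_{+-}$ has $a=0$ and $b=1/2$ whenever $G(0)\re G(Z)\neq0$. The offset is $\delta=1/8$ if this product is positive and $\delta=5/8$ if it is negative.

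For the QED masses the sign can be determined. Put $v=(1-u)z$, $-t=2m^2(\cosh\theta-1)$ and $q=e^{-\theta}$, so that $Z=1-q$. The $u$ integral in (\ref{G}) gives
\[
\re G=\int_0^1\frac{m\,dz}{m^2-tz(1-z)}\Big\{2+\frac{\zeta}{1-\zeta z}\Big[(1-z)\ln(\zeta z)+z\ln\frac{1-\zeta}{\zeta(1-z)}\Big]\Big\},
\]
and in particular $G(0)>0$. At $\zeta=Z$, let $g=1-Zz$, $S=1+q$ and $\bar g=S-g$. Then $m^2-tz(1-z)=m^2g\bar g/q$, and $\re G(Z)=q(I_1+I_2)/(mZ)$ with
\begin{align*}
I_1&=\int_q^1\frac{dg}{g\bar g}\Big[2-\theta\,\frac{1-g}g\Big]=\frac{4\theta}S-\frac{\theta Z}{qS}+\frac{2q\theta^2}{S^2},\\
I_2&=\int_q^1dg\,\frac{(g-q)\ln(1-g)-(1-g)\ln(g-q)}{g^2\bar g}.
\end{align*}
Exchange $g$ and $\bar g$ in the second term of $I_2$ and integrate by parts, using $g\bar g-q=(g-q)(1-g)$. With $L=\int_0^\theta\phi\,d\phi/(e^\phi-1)$,
\begin{align*}
I_2&=\int_q^1dg\Big[\frac{(g-q)^2}{q\,g\bar g}-\Big(\frac1q-\frac1{g\bar g}\Big)\ln(1-g)\Big]\\
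&=\frac{\theta(1+q^2)}{qS}-\frac Zq\ln Z+\frac{2\theta\ln Z-2L-\theta^2/2}S .
\end{align*}
The sum is
\begin{equation}
2m\sinh\theta\,\re G(Z)=(5+q)\theta-\frac{\theta^2}2+\frac{2q\theta^2}{1+q}+2(\sinh\theta-\theta)\ln\frac1Z-2L .
\end{equation}
Since $L\le\min(\theta,\pi^2/6)$, the right side exceeds $5\theta-\theta^2/2-2\min(\theta,\pi^2/6)$, which is positive for $0<\theta\le9$. Thus $\delta=1/8$ for all $-t\le8100\,m^2$. As $-t\to\infty$ the term $-\theta^2/2$ dominates and $\delta=5/8$.

The results for QED are collected below.
\begin{center}
\begin{tabular}{lcccl}
\hline
component & $a$ & $b$ & $|\sigma_n|Z/2\pi$ at large $n$ & contrast\\
\hline
$\re\M_{++}$, $\im\M_{++}$ & 0 & 0 & $n$ & constant\\
$\re\M_{+-}$ ($-t\le8100\,m^2$) & 0 & $1/2$ & $n+1/8$ & $\propto|\sigma|^{-1/2}$\\
$\im\M_{+-}$ & 1 & $1/2$ & $n+3/8$ & $\propto|\sigma|^{-1/2}$\\
\hline
\end{tabular}
\end{center}

\section{Hadron amplitude in $\sigma$ space}

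For a spin-$1/2$ hadron we use no model wavefunction. In terms of the Compton form factors ${\cal H}$ and ${\cal E}$, and up to a common constant \cite{bdh},
\begin{equation}
\M_{++}=\frac{\sqrt{1-\zeta}}{1-\zeta/2}\,{\cal H}-\frac{\zeta^2\,{\cal E}}{4(1-\zeta/2)\sqrt{1-\zeta}},\qquad
\M_{+-}=\frac{\Delta_\perp\,{\cal E}}{2M\sqrt{1-\zeta}} .
\label{hel}
\end{equation}
Each $\F={\cal H},{\cal E}$ obeys a once-subtracted dispersion relation in $\xi=\zeta/(2-\zeta)$. It holds to all orders in the strong coupling if $\xi^2\F\to0$ at high energy \cite{anikin,diehl}:
\begin{equation}
\re\F(\xi)=C(t)+\frac1\pi\,{\rm PV}\!\int_0^1dx\,\frac{2x}{\xi^2-x^2}\,\im\F(x).
\label{disp}
\end{equation}
Our dynamical assumption is Regge behavior. We take $\im\F$ to be smooth on $(0,1)$, integrable near 1, and to satisfy (\ref{edge}) in $\xi$ with exponent $-\alpha(t)>-2$ and coefficient $\beta$. If $\alpha=0$ we take $\ell=1$. We also exclude accidental zeros: the form factor must not make $c_1$ vanish, and for $\alpha<0$ the constant $C_\infty$ defined below must be nonzero.

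We first show that the complex form factor satisfies (\ref{edge}) with exponent $-\bar\alpha$, where $\bar\alpha=\max(\alpha,0)$. Cut off $\im\F$ smoothly between the largest physical $\xi$ and 1, and call the result $h$. The part removed contributes an analytic function to (\ref{disp}) on the physical interval. The rest is
\[
Th(\xi)=\frac1\pi\,{\rm PV}\!\int_0^\infty dy\,\frac{2y}{1-y^2}\,h(\xi y).
\]
The operator $T$ commutes with $D=\xi\partial_\xi$, so $\re\F$ is smooth. There are three cases.

For $0<\alpha<2$, divide $TD^jh$ by $\xi^{-\alpha}\ell(\xi)$. Potter's bound with $\gamma<\min(\alpha,2-\alpha)$ dominates the integrand at small and large $y$. The bound on $D^{j+1}h$ controls the principal value. We may therefore pass to the limit and use
\[
{\rm PV}\!\int_0^\infty dy\,\frac{2y^{1-\alpha}}{1-y^2}=-\pi\cot\frac{\pi\alpha}2 .
\]
This gives (\ref{edge}) for $\F$, with the usual signature factor $\beta\,[i-\cot(\pi\alpha/2)]$ as coefficient.

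For $\alpha=0$, splitting the integral at $y=2$ gives
\[
TD^jh=-\frac2\pi\int_\xi^1\frac{dx}x\,D^jh+O(1).
\]
Hence $\F$ has exponent 0, with $\ell=\ln(1/\xi)$ and coefficient $-2\beta/\pi$.

For $\alpha<0$, subtract the value at $\xi=0$. The kernel becomes $2/[y(1-y^2)]$, and $|D^jh(x)|\le C_jx^\gamma$ for some $0<\gamma<2$. So $D^j(\F-C_\infty)=O(\xi^\gamma)$, where
\[
C_\infty=C-\frac2\pi\int_0^1\frac{dx}x\,\im\F(x)
\]
is the $J=0$ fixed pole \cite{pole}. The exponent is again 0.

Changing from $\xi$ to $\zeta$ multiplies the coefficient by a positive number. The term $\zeta^2{\cal E}$ in (\ref{hel}) tends to zero with all its $D$ derivatives. Let $\alpha$ refer to ${\cal H}$ for $\M_{++}$ and to ${\cal E}$ for $\M_{+-}$. For $\alpha>1$, as with Pomeron exchange, (\ref{FT}) diverges, but the transform of $\zeta\M$ exists. We therefore take $f=\zeta^\nu\M$ with $\nu=0$ or 1 and $\bar\alpha<1+\nu$. Then
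\[
a=\nu-\bar\alpha,\qquad b=0\ \ \mbox{(non-flip)},\qquad b=\tfrac12\ \ \mbox{(flip)} .
\]

The edge rule now gives the following results.
\begin{enumerate}
\item The spectrum of $\M_{++}$ has infinitely many minima for every $\alpha<1$. That of $\zeta\M_{++}$ has infinitely many for every $0<\alpha<2$.
\item The spectrum of $\zeta^\nu\M_{+-}$ has infinitely many minima if $\bar\alpha<\nu+1/2$, and only finitely many if $\bar\alpha>\nu+1/2$.
\item When $|a-b|<1$, the offsets on the two sides of the pattern satisfy
\begin{equation}
\bar\alpha(t)=\nu+b-2(\delta_++\delta_-)\pmod 2 .
\label{sum}
\end{equation}
\end{enumerate}
The residue, the subtraction constant and the phase of the amplitude at $\zeta=Z$ all cancel in (\ref{sum}). Since $0\le\bar\alpha<2$, the positions of the minima determine $\bar\alpha(t)$ uniquely.

These statements concern large $n$. At small $t$ we can also locate the first minimum and all the others. Suppose that $\M_{++}=c(t)\zeta^{-\alpha(t)}(1+o(1))$ as $\zeta\to0$, uniformly for small $-t$, and that $\alpha(t)\to\alpha\in(0,1)$. Since $Z\to0$, the rescaled amplitude $\M_{++}(Zu)/[c(t)Z^{-\alpha(t)}]$ tends to $u^{-\alpha}$ in $L^1(0,1)$. As a function of $s=\sigma Z$, the normalized transform then tends, uniformly and with each derivative, to
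\[
B(s)=\int_0^1du\,u^{-\alpha}e^{isu}.
\]
For Pomeron exchange the same holds for $\zeta\M_{++}$, with $\alpha$ replaced by $\alpha-1$.

\medskip\noindent{\bf Location of all minima.} {\em Let $0<\alpha<1$. For $s>0$, all stationary points of $|B|$ are nondegenerate. There is exactly one minimum $s_n$ for each $n\ge1$ in the interval
\begin{equation}
2\pi\Big(n-\frac\alpha4\Big)<s_n<2\pi n,
\label{all}
\end{equation}
and there are no other minima.}

\medskip
Put $p=1-\alpha$ and $\psi=p\,e^{-is}B$, so that $|\psi|<1$ for $s>0$. Integration by parts gives $sB'=e^{is}-pB$. Hence
\[
\psi'=-i\psi+\frac ps(1-\psi),\qquad (|\psi|^2)'=\frac{2p}s\,X,\qquad X=\re\psi-|\psi|^2 .
\]
The spectrum increases exactly when $\psi$ lies inside the circle $|\psi-\frac12|=\frac12$.

We first classify the stationary points. Another integration by parts gives
\[
\re\Big(isB-\frac{e^{is}}2\Big)=\frac{\cos s}2-1-\alpha\int_0^1du\,\frac{1-\cos su}{u^{1+\alpha}}<-\frac12 .
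\]
So $|is\psi/p-\frac12|>\frac12$, which is the inequality $s|\psi|^2+p\im\psi>0$. In particular $\psi\neq0$. At a zero of $X$, the point $\psi$ lies on the circle and differs from 0 and 1. Thus $\re\psi>0$ and $\im\psi\neq0$ there, and
\[
X'=\im\psi+\frac ps(1-\re\psi)=\im\psi\,\Big[1+\frac{p\im\psi}{s|\psi|^2}\Big].
\]
The bracket is positive. Every stationary point is therefore nondegenerate. It is a minimum if $\im\psi>0$ and a maximum if $\im\psi<0$.

Next we confine the minima. Inserting $\Gamma(\alpha)u^{-\alpha}=\int_0^\infty\tau^{\alpha-1}e^{-\tau u}d\tau$ gives
\begin{align}
\psi&=\frac p{\Gamma(\alpha)}\int_0^\infty d\tau\,\tau^{\alpha-1}\,\frac{e^{-is}-e^{-\tau}}{\tau-is}\label{mix}\\
&=\frac{\Gamma(1+p)}{s^p}\,e^{-i(s-\pi p/2)}-\frac p{\Gamma(\alpha)}\int_0^\infty d\tau\,\tau^{\alpha-1}e^{-\tau}\,\frac{\tau+is}{\tau^2+s^2}.\label{two}
\end{align}
The last integral has positive real and imaginary parts. At a minimum $\psi$ lies in the open first quadrant, so the first term of (\ref{two}) does too. Every minimum thus belongs to one of the intervals
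\[
J_n=(2\pi n-\pi\alpha/2,\ 2\pi n+\pi p/2),
\]
each of length $\pi/2$. The case $n=0$ is excluded, because $|B|^2=\iint du\,du'\,(uu')^{-\alpha}\cos s(u-u')$ has a negative derivative for $0<s\le\pi$.

We now show that a minimum exists in (\ref{all}). At $s=2\pi n-\pi\alpha/2$ the first term of (\ref{two}) is imaginary, so $\re\psi<0$ and $X<0$. At $s=2\pi n$, Eq.~(\ref{mix}) is an average of the points $\tau/(\tau-is)$ with the positive weight $p\,\tau^{\alpha-2}(1-e^{-\tau})/\Gamma(\alpha)$. This weight integrates to $pB(0)=1$. The points are distinct and lie on the circle, so their average lies strictly inside it and $X>0$. Hence $X$ crosses zero upward in the interval (\ref{all}).

Uniqueness follows from a Sturm comparison. The function
\[
Y=-\frac{s^p}p\im\psi=\int_0^sd\tau\,\tau^{-\alpha}\sin(s-\tau)
\]
obeys $Y''+Y=s^{-\alpha}>0$. It is negative at the minima of $|B|$ and positive at the maxima. Two minima in one $J_n$ would enclose an interval $(s_0,s_0+l)$, with $l<\pi/2$, on which $Y>0$ and at whose ends $Y=0$. Multiplying the equation by $\sin[\pi(s-s_0)/l]$ and integrating over this interval gives $1-\pi^2/l^2>0$. This is a contradiction, and the proof is complete.

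The maximum of $|B|^2$ at $s=0$ is also nondegenerate. For any $N$, the first $N$ minima of the hadron spectrum therefore obey (\ref{all}) once $-t$ is small enough. Moreover $s_1<2\pi$, while $s_n/n\to2\pi$. The minima of a Regge amplitude are thus not integer multiples of the lowest one, even as $t\to0$.

In optical terms, the pattern is the interference of two waves, one from each edge of the slit $0<\zeta<Z$. The edge at $\zeta=Z$ is the forward direction, and helicity fixes its exponent. The edge at $\zeta=0$ is the high-energy limit, and the $t$-channel exchange fixes its exponent. The spacing $2\pi/Z$ is kinematic: the pointlike amplitude (\ref{born}) has it too. The narrowing of the fringes with $-t$ is therefore not by itself a measure of longitudinal size. The dynamics shows up in the offsets and the contrast. An experiment reaches only $\zeta>\epsilon$, which changes $A$ by at most $(2\pi)^{-1}\int_0^\epsilon|f|\,d\zeta$. Any fixed set of the minima found here is recovered as $\epsilon\to0$; we have not estimated how small $\epsilon$ must be in practice.

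\begin{thebibliography}{99}
\bibitem{source} A.~Mukherjee, \emph{Diffraction Patterns in Deeply Virtual Compton Scattering}, hep-ph/0611381.
\bibitem{letter} S.~J.~Brodsky, D.~Chakrabarti, A.~Harindranath, A.~Mukherjee and J.~P.~Vary, Phys. Lett. B {\bf 641}, 440 (2006), hep-ph/0604262.
\bibitem{article} S.~J.~Brodsky, D.~Chakrabarti, A.~Harindranath, A.~Mukherjee and J.~P.~Vary, Phys. Rev. D {\bf 75}, 014003 (2007). Equation numbers refer to hep-ph/0611159.
\bibitem{odd} D.~Chakrabarti, R.~Manohar and A.~Mukherjee, Phys. Rev. D {\bf 79}, 034006 (2009), arXiv:0811.0521.
\bibitem{manohar} R.~Manohar, A.~Mukherjee and D.~Chakrabarti, arXiv:1012.2627.
\bibitem{blfq} BLFQ Collaboration, arXiv:2403.05922; P.~Zhang, J.~Lan, S.~Xu, C.~Mondal, X.~Zhao and J.~P.~Vary, arXiv:2609.27471.
\bibitem{wigner} T.~Maji, C.~Mondal and D.~Kang, arXiv:2202.08635; Sonia, T.~Maji and H.~Kumar, arXiv:2603.24694.
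\bibitem{erdelyi} A.~Erd\'elyi, \emph{Asymptotic Expansions}, Dover, 1956.
\bibitem{braun} V.~Braun, P.~G\'ornicki and L.~Mankiewicz, Phys. Rev. D {\bf 51}, 6036 (1995), hep-ph/9410318.
\bibitem{miller} G.~A.~Miller and S.~J.~Brodsky, arXiv:1912.08911.
\bibitem{hybrid} X.~Ji et al., arXiv:2008.03886.
\bibitem{anikin} I.~V.~Anikin and O.~V.~Teryaev, Phys. Rev. D {\bf 76}, 056007 (2007).
\bibitem{diehl} M.~Diehl and D.~Yu.~Ivanov, Eur. Phys. J. C {\bf 52}, 919 (2007), arXiv:0707.0351, Eq.~(23).
\bibitem{polya} G.~P\'olya, Math. Z. {\bf 2}, 352 (1918); Y.-K.~Cho and Y.~W.~Park, arXiv:2110.01885.
\bibitem{bgt} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987, Theorem 1.5.6.
\bibitem{bdh} S.~J.~Brodsky, M.~Diehl and D.~S.~Hwang, Nucl. Phys. B {\bf 596}, 99 (2001).
\bibitem{hwang} D.~S.~Hwang and D.~M\"uller, Phys. Lett. B {\bf 660}, 350 (2008).
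\bibitem{pole} S.~J.~Brodsky, F.~J.~Llanes-Estrada and A.~P.~Szczepaniak, Phys. Rev. D {\bf 79}, 033012 (2009).
\end{thebibliography}

\end{document}
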